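\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathsf E}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The volume of the doubly nonnegative cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
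\maketitle
\tableofcontents

\begin{abstract}
A symmetric matrix is doubly nonnegative if its entries and its
eigenvalues are all nonnegative. We prove that the volume radius of
the cone of such $n\times n$ matrices converges as $n\to\infty$, and
we determine the limit, which is approximately $0.3766$. We also find
the limiting distributions of the entries and of the eigenvalues of a
random element of the cone. The main step concerns log-concave random
matrices with one potential acting on the entries and another acting
on the spectrum. We show that in the limit each potential is felt on
the other side only through a quadratic term.
\end{abstract}

\section{Introduction}

A standard way to compare the convex cones of optimization is to
measure the part of the unit ball that they occupy in high dimension.
For cones of polynomials, volume comparisons go back to Blekherman
\cite{Bl}. For the matrix cones of copositive programming they were
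taken up by Klep, \v Strekelj and Zalar \cite{KSZ,SZ}.

The simplest case is the cone of symmetric matrices with nonnegative
entries. It is an orthant, so its volume radius is $1/2$.

A deeper case is the positive semidefinite cone. It is invariant under
orthogonal conjugation, so its volume is an integral over eigenvalues,
which is governed by the large deviation principle of Ben Arous and
Guionnet \cite{BG}. Its volume radius tends to $1/\sqrt3$; see Dean
and Majumdar \cite{DM}.

The intersection of the two is the \emph{doubly nonnegative cone}. It
defines Schrijver's strengthening of the theta function \cite{Sch},
and it is the usual tractable relaxation of the completely positive
cone. Here the entries are not independent and there is no orthogonal
invariance, so neither computation applies. \v Strekelj and Zalar
\cite[Theorem 3.1]{SZ} state the bounds $1/(8\sqrt2)$ and $1/2$ for
its volume radius. We know of no sharper published estimate, and of no
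proof that the limit exists.

We show that the limit exists and compute it. For this we describe a
large random matrix by two probability distributions, one for its
entries and one for its spectrum, and prove that they interact only
through their common variance.

\section{Overview of results}

\subsection{Cones and their volumes}

We give the space of real symmetric $n\times n$ matrices the Euclidean
norm $\|X\|^2=\frac12\tr X^2$. Let $\gamma_n$ be its standard Gaussian
measure. Thus the entries on and above the diagonal are independent,
with variance $2$ on the diagonal and $1$ off it. We put $N=n^2/2$,
and $J$ is the all-one matrix.

Let $\PP_n$ be the positive semidefinite cone, $\NN_n$ the cone of
entrywise nonnegative matrices, and $\DD_n=\PP_n\cap\NN_n$. The
fraction of the Frobenius unit ball that lies in $\DD_n$ is
$\gamma_n(\DD_n)$, and the \emph{volume radius} is
\[
\vrad(\DD_n)=\gamma_n(\DD_n)^{2/(n(n+1))}.
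\]

\subsection{The limit}

Let $\Phi$ be the standard normal distribution function, and write
$\lambda=\lambda(\tau)=\Phi'(\tau)/\Phi(\tau)$. Consider the following
system in the unknowns $\tau\ge0$, $0<\theta<1$ and $\sigma>0$:
\begin{equation}\label{SYS}
\begin{gathered}
\sigma^2=\frac{\lambda}{\tau+\lambda}-\lambda^2
=\frac{(1-\theta)^2(1+\theta-\theta^2)}{1+\theta},\\
\lambda(\tau+\lambda)+\sigma^2+(1-\theta)^2(1+\theta)=1.
\end{gathered}
\end{equation}

\begin{theorem}[Volume radius]\label{MAIN}
The system \eqref{SYS} has a unique solution, and
\[
\lim_{n\to\infty}\vrad(\DD_n)=\kappa:=
\Phi(\tau)\sqrt{\frac{\lambda}{(\tau+\lambda)(1+\theta-\theta^2)}}\,
\exp\Bigl(\frac{(1-\theta)(3\theta-1)}4-\frac{\tau\lambda}2\Bigr).
\]
\end{theorem}

Numerically, $\tau\approx0.7307$, $\theta\approx0.5148$ and
$\kappa\approx0.3766$. So a Gaussian symmetric matrix is doubly
nonnegative with probability $\exp(-(c+o(1))n^2)$, where
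$c\approx0.488$.

\subsection{Typical matrices}

For the solution of \eqref{SYS}, put $s^2=\lambda/(\tau+\lambda)$ and
$\ell=(1-\theta)/\sqrt{1+\theta}$. Let $\rho_*$ be the normal
distribution with mean $s\tau$ and variance $s^2$, conditioned to be
nonnegative. Let
\begin{equation}\label{NUSTAR}
\nu_*(dx)=\frac{\theta x+(1-\theta)\ell}{2\pi\ell^2}
\sqrt{\frac{4\ell-x}{x}}\;dx\qquad(0<x<4\ell).
\end{equation}

\begin{theorem}\label{TYPICAL}
Let $X$ have distribution $\gamma_n$ conditioned on $\DD_n$. Then the
empirical distribution of the entries $X_{ij}$ $(i<j)$ tends to
$\rho_*$, and that of the eigenvalues of $X/\sqrt n$ tends to $\nu_*$,
weakly in probability.
\end{theorem}

\subsection{Mixed potentials}

We derive both theorems from a result in which the two constraints are
replaced by penalties. Let $\VV$ be the space of finite sums
\[
V(x)=\sum_kc_k\log|x-z_k|^2,\qquad
c_k\in\R,\quad\sum_kc_k=0,\quad\im z_k>0.
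\]
These functions vanish at infinity, together with their derivatives.
We call a pair $(u,V)$ \emph{admissible} if $u\ge0$ is a convex
function on $\R$ with Lipschitz derivative, $V\in\VV$, and
$V''\ge-1/2$. We write $U(x)=x^2/2+u(x)$ and $Y=X/\sqrt n$, and define
the probability measure
\begin{equation}\label{GIBBS}
\mu_n(dX)=\frac1{Z_n}\exp\Bigl(-\sum_{i<j}u(X_{ij})
-\frac n2\tr V(Y)\Bigr)\gamma_n(dX).
\end{equation}
Let $\rho_n$ be the law of $X_{12}$ under $\mu_n$, and let $\nu_n$ be
the expected empirical spectral distribution of $Y$.

We denote differential entropy by $H(\rho)$, and put
$\Sigma(\nu)=\iint\log|x-y|\,d\nu(x)\,d\nu(y)$.

\begin{definition}\label{BAL}
Let $\rho$ and $\nu$ be probability measures on $\R$ with means $m$
and $b$ and the same variance $\sigma^2>0$, where $\nu$ has compact
support. The pair is \emph{balanced} for $(u,V)$ if there are reals
$a,\beta$ with $a+\beta=\sigma^{-2}$ such that

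\smallskip
(i) $\rho$ has density proportional to $\exp(-U(x)-\frac a2(x-m)^2)$;

\smallskip
(ii) among compactly supported probability measures $\nu'$, the
measure $\nu$ maximizes
\[
\Sigma(\nu')-\int\Bigl(V(x)+bx+\frac\beta2(x-b)^2\Bigr)\,d\nu'(x).
\]
The \emph{value} of the pair is
\[
\Psi=\Bigl(H(\rho)-\int U\,d\rho-\frac12\log2\pi\Bigr)
+\Bigl(\Sigma(\nu)-\int V\,d\nu-\frac{b^2}2\Bigr)-\log\sigma+\frac14.
\]
\end{definition}

\begin{theorem}[Mixed potentials]\label{SOFT}
Let $(u,V)$ be admissible. The sequences $\rho_n$ and $\nu_n$ are
tight. If $\rho_n\to\rho$ and $\nu_n\to\nu$ along a subsequence, then
$(\rho,\nu)$ is balanced, and $N^{-1}\log Z_n$ tends to its value
along this subsequence. Furthermore,
\begin{equation}\label{RANGES}
\inf V''\le a\le\sup V'',\qquad1\le\beta\le1+\Lip(u'),
\end{equation}
and $\nu$ is supported in $[b-C_0,b+C_0]$, where $C_0$ is an absolute
constant.
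\end{theorem}

We do not claim that balanced pairs are unique in general. We prove
uniqueness only in the limiting case needed for Theorem \ref{MAIN}.

The value is a sum of two entropies minus a Gaussian entropy of the
same variance. Expressions of this shape appear in the adaptive TAP
approximation of Opper and Winther \cite{OW}. Our proof combines the
cavity method with log-concavity, as Shcherbina and Tirozzi \cite{ST}
did for the Gardner problem, and it uses loop equations as in
\cite{Jo}. Its central step, Lemma \ref{KEY}, is related to the
linearization of entrywise functions of Gram matrices by Cheng and
Singer \cite{CS}.

\subsection{Examples}

\begin{example}[Independent entries]\label{EX0}
Let $V=0$. Then $a=0$ by \eqref{RANGES}, so $\rho$ is proportional to
$e^{-U}$. By (ii), $\nu$ is the semicircle law with variance
$1/\beta=\sigma^2$ and mean $b-b/\beta$. Hence $b=0$ and
$\Sigma(\nu)=\log\sigma-\frac14$. The value is
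$\log\int e^{-U}\,dx-\frac12\log2\pi$, as direct integration confirms.
\end{example}

\begin{example}[Semidefinite matrices]
As a check, take $u=0$, and replace $V$ by the constraint that $\nu$
lives on $[0,\infty)$. Then $\rho$ is a centered Gaussian and
$\beta=1$. The computation in Section \ref{SOLVE} shows that $\nu$ has
the form \eqref{NUSTAR} with $\theta=\ell^2=1/3$. The value is
$\log(1/\sqrt3)$, in agreement with \cite{DM}.
\end{example}

\begin{example}[Correlation of the constraints]
If $\PP_n$ and $\NN_n$ were independent events, the limit in Theorem
\ref{MAIN} would be $1/(2\sqrt3)\approx0.289$. In fact, a Gaussian
matrix conditioned to be positive semidefinite has nonnegative entries
with probability $(\kappa\sqrt3+o(1))^N$, and
$\kappa\sqrt3\approx0.652$.
\end{example}

\section{Tools and proofs}

In Sections \ref{CONC}--\ref{PAIRS} we fix an admissible pair.
Constants $C$ may depend on it and on the test functions, but not on
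$n$.

\subsection{Concentration}\label{CONC}

Call a probability measure $\mu$ on a Euclidean space \emph{uniformly
log-concave} if it has a density $e^{-F}$ with $F(x)-\|x\|^2/4$
convex. Such a measure satisfies the Poincar\'e, logarithmic Sobolev
and concentration inequalities (see \cite{BGL}):
\begin{gather}
\Var_\mu f\le2\,\E_\mu\|\nabla f\|^2,\qquad
D(\mu'\,\|\,\mu)\le\E_{\mu'}\Bigl\|\nabla\log\frac{d\mu'}{d\mu}\Bigr\|^2,
\label{PI}\\
\mu\bigl(|f-\E_\mu f|\ge t\bigr)\le2\exp\bigl(-t^2/(4\Lip(f)^2)\bigr).
\label{GC}
\end{gather}
Here $D$ is relative entropy. The function $V(x)+x^2/4$ is convex, and
the trace of a convex function of a matrix is convex. Therefore
$\frac n2\tr V(Y)+\|X\|^2/4$ is convex in $X$, and $\mu_n$ is uniformly
log-concave.

The measure $\mu_n$ is also invariant under simultaneous permutations
of rows and columns. For a bounded function $f$ we have
$\sum_{i,j}|f(Y)_{ij}|^2\le n\|f\|_\infty^2$ and
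$|\sum_{i\ne j}f(Y)_{ij}|\le2n\|f\|_\infty$. Consequently
\begin{equation}\label{OFF}
\E\bigl|\sqrt n\,f(Y)_{12}\bigr|^2\le2\|f\|_\infty^2,\qquad
\bigl|\E\sqrt n\,f(Y)_{12}\bigr|\le\frac{4\|f\|_\infty}{\sqrt n}.
\end{equation}
Put $m_n=\E X_{12}$, $b_n=\E Y_{11}$ and $Y^\circ=Y-\E Y$, so that
\begin{equation}\label{DECOMP}
Y=Y^\circ+b_nI+\frac{m_n}{\sqrt n}(J-I).
\end{equation}

\begin{lemma}\label{APRIORI}
The numbers $m_n$, $b_n$ and every fixed moment of $\|Y^\circ\|_\op$
are bounded, and $\rho_n,\nu_n$ are tight. Suppose that
$\rho_n\to\rho$ and $\nu_n\to\nu$ along a subsequence. Then $m_n$ and
$b_n$ tend to the means $m$ of $\rho$ and $b$ of $\nu$, the two
measures have the same variance, and $\nu$ is supported in
$[b-C_0,b+C_0]$. The empirical spectral distributions of $Y$ and of
$Y^\circ+b_nI$ tend to $\nu$ in probability.
\end{lemma}

\begin{proof}
Integration by parts in $X_{11}$ and in $X_{12}$ gives
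\[
b_n=-\E V'(Y)_{11},\qquad\E U'(X_{12})=-\E\sqrt n\,V'(Y)_{12}.
\]
So $b_n$ is bounded, and $\E U'(X_{12})\to0$ by \eqref{OFF}. Since
$\Var X_{12}\le2$ and $U'$ is Lipschitz, $U'(m_n)$ is bounded. As
$|U'(x)-U'(0)|\ge|x|$, so is $m_n$. By \eqref{GC}, the $\rho_n$ have
uniformly subgaussian tails.

Apply \eqref{GC} to $v^TXv$ for the at most $9^n$ points $v$ of a
$\frac14$-net of the unit sphere. This gives
$\mu_n(\|Y^\circ\|_\op\ge t)\le e^{-cnt^2}$ for $t\ge C_0$, with
absolute constants $c,C_0>0$. By \eqref{DECOMP}, $Y$ differs from
$Y^\circ+b_nI$ by a matrix of rank at most one and a matrix of norm
$o(1)$. So their spectral distributions have the same limits. The
claims about tightness, support, mean and variance now follow from
\[
\E\tr Y^\circ=0,\qquad\frac1n\E\tr(Y^\circ)^2=\Var X_{12}+O(1/n).
\]
Finally, for Lipschitz $f$ the function $\frac1n\tr f(Y)$ is
$O(1/n)$-Lipschitz in $X$, so it is concentrated by \eqref{GC}.
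\end{proof}

\subsection{Bilinear forms}

We need a central limit theorem for bilinear forms in vectors with
dependent coordinates. Results of this kind for log-concave vectors
were studied by Jiang, Lee and Vempala \cite{JLV}. We give a short
proof of the version needed here.

It rests on the following theorem of Courtade, Fathi and Pananjady
\cite{CFP}. Let $x$ be a centered random vector with a density,
satisfying the first inequality in \eqref{PI}. Then there is a matrix
valued function $B=B(x)$, called a Stein kernel, such that
\begin{equation}\label{STEIN}
\E\,x\cdot\phi(x)=\E\langle B,\nabla\phi(x)\rangle_\HS,\qquad
\E\|B\|_\HS^2\le2\,\E|x|^2.
\end{equation}
Here $\phi$ is any smooth vector field such that $\phi$ and
$\nabla\phi$ are square integrable.

\begin{lemma}\label{CLT}
Let $x$ and $y$ be independent centered random vectors of dimension at
most $3n$, with densities satisfying the first inequality in
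\eqref{PI}. Let $T=x^TAy/\sqrt n$, where $A$ is a real matrix with
$\|A\|_\op\le L$. Then for every measurable $g=g(y)$ with $|g|\le1$,
\[
\bigl|\E\,ge^{iT}-e^{-\E T^2/2}\,\E g\bigr|\le C(L)/\sqrt n.
\]
\end{lemma}

\begin{proof}
Both covariance matrices are at most $2I$. Put $v=Ay/\sqrt n$ and
$M=\E vv^T$, so that $\|M\|_\op\le C/n$. For $0\le t\le1$ let
$\psi(t)=\E\,ge^{itT}$. By \eqref{STEIN} with $\phi(x)=ve^{itT}$,
\[
\psi'(t)=-t\,\E\bigl[ge^{itT}\,v^TBv\bigr].
\]
Given $x$, the variable $v^TBv$ has mean $\langle B,M\rangle_\HS$. Its
variance is at most $C\|B\|_\HS^2/n^2$, by the Poincar\'e inequality
for $y$. So we may replace it by its mean, with error $O(n^{-1/2})$.
Next, \eqref{STEIN} with $\phi(x)=Mx\,e^{itT}$ gives
\[
\E\bigl[ge^{itT}\langle B,M\rangle_\HS\bigr]
=\E\bigl[ge^{itT}x^TMx\bigr]-it\,\E\bigl[ge^{itT}(Mx)^TBv\bigr].
\]
Averaging first over $y$, we bound the last term by
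$Cn^{-1/2}\E(|Mx|\,\|B\|_\HS)=O(n^{-1/2})$. The variable $x^TMx$ has
mean $\E T^2$ and variance at most $8\E|Mx|^2=O(1/n)$. Thus
$\psi'(t)=-t(\E T^2)\psi(t)+O(n^{-1/2})$, and we integrate this
equation from $0$ to $1$.
\end{proof}

\subsection{Decoupling entries from the spectrum}

The next lemma says that, in the limit, the conditional expectation of
an off-diagonal entry of $f(Y)$, given the same entry of $X$, is an
affine function of that entry.

\begin{lemma}\label{KEY}
Suppose that $\rho_n\to\rho$ and $\nu_n\to\nu$ along a subsequence.
Then their common variance $\sigma^2$ is positive. For every Lipschitz
$\phi$ and every continuous $f$ vanishing at infinity, we have along
this subsequence
\[
\E\bigl[\phi(X_{12})\sqrt n\,f(Y)_{12}\bigr]\longrightarrow
\frac{\Cov_\rho(\phi(x),x)\,\Cov_\nu(f(x),x)}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
The functions $1/(x-z)$ with $z\notin\R$ span a dense subspace of
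$C_0(\R)$. By \eqref{OFF} and complex conjugation, it suffices to treat
$f(x)=1/(x-z_1)$ with $\im z_1>0$. Adding a term with coefficient zero,
we may assume that $z_1$ is one of the points $z_1,\dots,z_q$ in the
definition of $V$. Let $\eta=\min_k\im z_k$ and $G_k=(Y-z_k)^{-1}$. We
may pass to further subsequences freely.

\smallskip
\emph{Step 1: removing four rows.} In this proof $1\le i,j\le4$. Let
$Y'$ be $Y$ without its first four rows and columns. Put
$R_k=(Y'-z_k)^{-1}$ and $r_i=(X_{i5},\dots,X_{in})^T$. For $i\ne j$
define
\[
\alpha_{i,k}=Y_{ii}-z_k-\frac{r_i^TR_kr_i}n,\qquad
h_{ij,k}=\frac{r_i^TR_kr_j}{\sqrt n},\qquad
\zeta_{ij,k}=X_{ij}-h_{ij,k}.
\]
Let $S_k$ be the $4\times4$ matrix with diagonal entries
$\alpha_{i,k}$ and off-diagonal entries $\zeta_{ij,k}/\sqrt n$, and let
$S_k^0$ be its diagonal part. By the Schur complement formula,
$S_k^{-1}$ is the upper left corner of $G_k$, and
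\[
\det(Y-z_k)=\det(Y'-z_k)\det S_k.
\]
Since also $\im\alpha_{i,k}\le-\eta$, both $S_k^{-1}$ and
$(S_k^0)^{-1}$ have operator norm at most $1/\eta$.

Given $Y'$, we define a product measure $\pi_{Y'}$ on the remaining
entries. The six entries $X_{ij}$ $(i<j)$ have density proportional to
$e^{-U}$. Each of the four vectors $(X_{ii},r_i)$ has density
proportional to
\[
\exp\Bigl(-\frac{X_{ii}^2}4-\sum_{l>4}U(X_{il})
-\frac n2\sum_kc_k\log|\alpha_{i,k}|^2\Bigr).
\]
Up to a function of $Y'$, the last sum is the trace of $V$ applied to
the principal submatrix of $Y$ on $\{i,5,\dots,n\}$. So $\pi_{Y'}$ is
uniformly log-concave, for the same reason as $\mu_n$.

Let $\pi_n$ be the law of the matrix obtained by choosing $Y'$ as under
$\mu_n$ and the rest from $\pi_{Y'}$. Then
\begin{equation}\label{DENS}
\frac{d\mu_n}{d\pi_n}=L(Y')e^{-\Delta},\qquad
\Delta=\frac n2\sum_kc_k\log\Bigl|\frac{\det S_k}{\det S_k^0}\Bigr|^2,
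\end{equation}
where $L(Y')$ is a normalizing factor.

\smallskip
\emph{Step 2: the relative entropy is bounded.} Put
\[
\Lambda=1+\frac1n\sum_i|r_i|^2+\sum_{i,j}|Y_{ij}|,\qquad
|\zeta|=\max_{i\ne j,\,k}|\zeta_{ij,k}|.
\]
Under $\mu_n$, each moment of $\Lambda$ is bounded. The same holds for
$\sqrt n\,(G_k)_{ij}$ with $i\ne j$, by \eqref{GC} and \eqref{OFF},
since this is an $O(1)$-Lipschitz function of $X$.

An off-diagonal entry of $S_k$ equals $\det S_k$ times an off-diagonal
cofactor of $S_k^{-1}$. Every term of this cofactor contains an
off-diagonal entry of $G_k$, and $|\det S_k|\le C\Lambda^4$. It follows
that each moment of $|\zeta|$ is bounded under $\mu_n$.

With $Y'$ fixed, we have
\[
d\Delta=n\sum_kc_k\re\tr\bigl[(S_k^{-1}-(S_k^0)^{-1})\,dS_k\bigr].
\]
The difference of the inverses has norm at most $C|\zeta|/\sqrt n$.
Each entry of $S_k$ has gradient of norm at most $C\Lambda/\sqrt n$.
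Hence $\|\nabla\Delta\|\le C\Lambda|\zeta|$. Apply the second
inequality in \eqref{PI} to $\pi_{Y'}$ and average over $Y'$. This
gives
\begin{equation}\label{KL}
D(\mu_n\,\|\,\pi_n)\le C.
\end{equation}
In particular, the densities \eqref{DENS} are uniformly integrable. So
tightness, and convergence to zero in probability, pass from $\pi_n$
to $\mu_n$. Functions of $Y'$ have the same law under both measures.

\smallskip
\emph{Step 3: the limit under $\pi_n$.} Let $\bar r$ and $\bar\alpha_k$
be the $\pi_{Y'}$-means of $r_i$ and $\alpha_{i,k}$; they do not depend
on $i$. Put $\tilde r_i=r_i-\bar r$. Its conditional covariance under
$\pi_n$ is at most $2I$, so $|\tilde r_i|/\sqrt n$ is tight under both
measures. Since $|r_i|/\sqrt n$ is tight under $\mu_n$, the function
$|\bar r|/\sqrt n$ of $Y'$ is tight.

The Poincar\'e inequality for $\pi_{Y'}$ now gives
$\alpha_{i,k}-\bar\alpha_k\to0$ in probability. As $\alpha_{i,k}$ is
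tight under $\mu_n$, the variable $\bar\alpha_k$ is tight. Also
$|\bar\alpha_k|\ge\eta$. Write
\[
h_{ij,k}=w_k+\frac{(R_k\bar r)^T(\tilde r_i+\tilde r_j)}{\sqrt n}
+\xi_{ij,k},\qquad
w_k=\frac{\bar r^TR_k\bar r}{\sqrt n},\quad
\xi_{ij,k}=\frac{\tilde r_i^TR_k\tilde r_j}{\sqrt n}.
\]
Under $\pi_{Y'}$, the last two summands have second moments at most
$C|R_k\bar r|^2/n$ and $C$. So they are tight under both measures. By
Step 2, $h_{ij,k}$ is tight under $\mu_n$, and hence $w_k$ is tight.
But
\[
(\im z_k)\,|R_k\bar r|^2=\im(\bar r^TR_k\bar r)=\sqrt n\,\im w_k,
\]
so the middle summand tends to zero in probability.

Regard $\xi_{ij}=(\xi_{ij,k})_k$ as a vector in $\C^q=\R^{2q}$, and let
$\Gamma$ be its covariance matrix under $\pi_{Y'}$. This matrix is
bounded and does not depend on $i<j$. A real linear functional of the
six vectors $\xi_{ij}$ has the form
$n^{-1/2}\sum_{i<j}\tilde r_i^TA_{ij}\tilde r_j$ with
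$\|A_{ij}\|_\op\le C$, and its six terms are uncorrelated.

Apply Lemma \ref{CLT} with $x=\tilde r_j$ and
$y=(\tilde r_1,\dots,\tilde r_{j-1})$, successively for $j=4,3,2$. Each
time the terms not involving $\tilde r_j$ are absorbed into $g$. We
find that the joint characteristic function of the $\xi_{ij}$ is within
$O(n^{-1/2})$ of that of six independent $N(0,\Gamma)$ vectors,
uniformly in $Y'$.

In particular $|\zeta|$ is tight under $\pi_n$. Expanding the
determinant and the inverse of $S_k$ around $S_k^0$, we get
\begin{equation}\label{EXPAND}
\Delta-\sum_{i<j}Q(\zeta_{ij})\to0,\qquad
\sqrt n\,(G_1)_{12}+\frac{\zeta_{12,1}}{\bar\alpha_1^2}\to0
\end{equation}
in probability, where
$Q(\zeta)=-\sum_kc_k\re(\zeta_k^2/\bar\alpha_k^2)$. Since $\Delta$ is
tight under $\pi_n$ and $Le^{-\Delta}$ has mean $1$, the factor $L$ is
tight too.

Let $\omega=(\bar\alpha,w,\Gamma,L)$. Along a subsequence,
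$(\omega,(X_{ij},h_{ij})_{i<j})$ converges in law under $\pi_n$. In the
limit, given $\omega$, all the $X_{ij}$ and $h_{ij}$ are independent.
Each $X_{ij}$ has density proportional to $e^{-U}$, and each $h_{ij}$
has law $N(w,\Gamma)$.

\smallskip
\emph{Step 4: the limit under $\mu_n$.} By \eqref{EXPAND} and uniform
integrability, the same variables converge in law under $\mu_n$. The
new limit has density $L\prod_{i<j}e^{-Q(\zeta_{ij})}$ with respect to
the previous one. So in the new limit, given $\omega$, the six pairs
$(X_{ij},h_{ij})$ are independent. Their common law is proportional to
\[
e^{-Q(x\mathbf1-h)}\,e^{-U(x)}\,dx\;N(w,\Gamma)(dh),
\]
where $\mathbf1=(1,\dots,1)\in\C^q$. In particular $\rho$ has a
density, and $\sigma>0$.

For fixed $x$, the logarithm of the density of $h$ on the support of
$N(w,\Gamma)$ is a quadratic polynomial. Its quadratic part does not
depend on $x$, and is negative definite by integrability. Its linear
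part is affine in $x$. Hence the conditional mean of $h$ is affine in
$x$. The limit $\Theta=-\zeta_{12,1}/\bar\alpha_1^2$ of
$\sqrt n\,(G_1)_{12}$ therefore satisfies
\[
\E(\Theta\mid\omega,X_{12})=A_0(\omega)+A_1(\omega)(X_{12}-m).
\]

We claim that $X_{12}$ is independent of $\omega$ in the limit. Let
$\chi$ be bounded and Lipschitz. By \eqref{PI}, the sum
$\sum_{l\le n/2}\chi(X_{2l-1,2l})$ has variance $O(n)$ under $\mu_n$.
By symmetry, $\Cov(\chi(X_{12}),\chi(X_{34}))=O(1/n)$. The limit of
this covariance is the variance of $\E(\chi(X_{12})\mid\omega)$, which
proves the claim.

Now $A_0$ and $A_1$ are square integrable, because $\Theta$ is. By
\eqref{OFF}, $\E A_0=\E\Theta=0$. The moment bounds of Step 2 let us
pass to the limit in expectations, and we obtain
\[
\E\bigl[\phi(X_{12})\sqrt n\,(G_1)_{12}\bigr]\to
(\E A_1)\Cov_\rho(\phi(x),x).
\]
To identify $\E A_1$ we take $\phi(x)=x$. By symmetry,
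\[
\E\bigl[(X_{12}-m_n)\sqrt n\,(G_1)_{12}\bigr]
=\frac1{n-1}\E\tr(Y^\circ G_1)+O(n^{-1/2}),
\]
where the error comes from the diagonal. By \eqref{DECOMP}, $G_1$
differs from $f(Y^\circ+b_nI)$ by a bounded matrix of rank at most one
and a matrix of norm $o(1)$. By Lemma \ref{APRIORI}, the right side
tends to $\int(x-b)f\,d\nu$. So $\sigma^2\E A_1=\Cov_\nu(f(x),x)$.
\end{proof}

\subsection{Balanced pairs}\label{PAIRS}

We use the standard criterion for equilibrium measures \cite{SaT}. Let
$W$ be continuous on a closed interval, possibly unbounded. Let $\nu$
be a compactly supported probability measure on this interval, with
$\Sigma(\nu)$ finite. Suppose that
\[
\mathcal E(x)=W(x)-2\int\log|x-y|\,d\nu(y)
\]
attains its minimum over the interval at every point of the support of
$\nu$. Then $\nu$ is the unique maximizer of
$\Sigma(\nu')-\int W\,d\nu'$ among compactly supported probability
measures on the interval.

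\begin{lemma}\label{BALANCED}
Every subsequential limit $(\rho,\nu)$ of $(\rho_n,\nu_n)$ is balanced
and satisfies \eqref{RANGES}.
\end{lemma}

\begin{proof}
Define
\[
a=\Cov_\nu(V'(x),x)/\sigma^2,\qquad\beta=\Cov_\rho(U'(x),x)/\sigma^2.
\]
These are weighted averages of difference quotients of $V'$ and $U'$,
which gives \eqref{RANGES}. For smooth compactly supported $\phi$,
integration by parts in $X_{12}$ gives
\[
\E\phi'(X_{12})
=\E\bigl[\phi(X_{12})\bigl(U'(X_{12})+\sqrt n\,V'(Y)_{12}\bigr)\bigr].
\]
By Lemma \ref{KEY}, the limit of this identity is
\[
\int\phi'\,d\rho=\int\phi(x)\bigl(U'(x)+a(x-m)\bigr)\,d\rho(x).
\]
This proves (i). Letting $\phi$ tend to $x-m$, we get
$1=(\beta+a)\sigma^2$.

Now let $f$ be smooth with compact support, and integrate by parts
along the vector field $X\mapsto\sqrt n\,f(Y)$. Its divergence is
$\sum_{i\le j}(f(y_i)-f(y_j))/(y_i-y_j)$, where the $y_i$ are the
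eigenvalues of $Y$, and the quotient means $f'(y_i)$ if $y_i=y_j$. The
expected divergence equals the expectation of
\[
\sum_{i<j}U'(X_{ij})\sqrt n\,f(Y)_{ij}
+\frac n2\sum_iY_{ii}f(Y)_{ii}+\frac n2\tr\bigl(V'(Y)f(Y)\bigr).
\]
Divide by $N$. Use Lemma \ref{KEY} for the first sum, and
$\Var Y_{ii}=O(1/n)$ for the second. With
$W(x)=V(x)+bx+\frac\beta2(x-b)^2$, we obtain
\begin{equation}\label{LOOP}
\iint\frac{f(x)-f(y)}{x-y}\,d\nu(x)\,d\nu(y)=\int fW'\,d\nu.
\end{equation}

Let $g(z)=\int(z-x)^{-1}d\nu(x)$. Taking $f(x)=1/(z-x)$ near the
support of $\nu$, we can rewrite \eqref{LOOP} as
\[
(2g(z)-W'(z))^2=W'(z)^2-4\int\frac{W'(z)-W'(x)}{z-x}\,d\nu(x).
\]
The function $W'$ is rational without real poles. So the right side is
analytic in a strip around $\R$, and real on $\R$. Hence $2g-W'$
extends continuously to $\R$ from above, and each boundary value is
real or purely imaginary.

It follows that $\nu$ has the continuous density $-\im g/\pi$, and that
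$\mathcal E'=W'-2\re g$ is continuous and vanishes on the support of
$\nu$. Off the support we have $\mathcal E''\ge W''\ge1/2$. So the
support has no gaps, and $\mathcal E$ is constant on it and larger
outside it. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{SOFT}]
In view of Lemmas \ref{APRIORI} and \ref{BALANCED}, only the claim
about $Z_n$ remains. We consider the admissible pairs $(u,tV)$ for
$0\le t\le1$, and add $t$ to the notation. We have
\begin{equation}\label{DERIV}
\frac d{dt}\,\frac1N\log Z_{n,t}=-\int V\,d\nu_{n,t}.
\end{equation}
The $t$-derivative of an expectation is minus the covariance with
$\frac n2\tr V(Y)$, and this variable has variance $O(n^2)$ by
\eqref{PI}. The averages of $X_{ij}$ and of $X_{ij}^2$ over $i<j$ have
variance $O(n^{-2})$, as do $\frac1n\tr Y$ and $\frac1n\tr V(Y)$. So
the expectations of these four quantities are Lipschitz in $t$,
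uniformly in $n$.

Take limits along a nonprincipal ultrafilter containing the given
subsequence. For each $t$ we get a subsequential limit
$(\rho_t,\nu_t)$, which is balanced. Let $\Psi_t$ be its value. The
functions $m_t$, $b_t$, $\sigma_t^2$ and $\int V\,d\nu_t$ are
Lipschitz. By \eqref{RANGES}, $a_t$, $\beta_t$ and $\sigma_t^{-2}$ are
bounded.

Compare two parameters $t$ and $t'$, marking the quantities at $t'$ by
primes. Condition (i) and the Gibbs variational principle give
\[
\Bigl(H(\rho')-\int U\,d\rho'\Bigr)-\Bigl(H(\rho)-\int U\,d\rho\Bigr)
\le\frac a2\bigl(\sigma'^2-\sigma^2+(m'-m)^2\bigr).
\]
Condition (ii) gives
\begin{multline*}
\Bigl(\Sigma(\nu')-t\int V\,d\nu'\Bigr)
-\Bigl(\Sigma(\nu)-t\int V\,d\nu\Bigr)\\
\le b(b'-b)+\frac\beta2\bigl(\sigma'^2-\sigma^2+(b'-b)^2\bigr).
\end{multline*}
Since $a+\beta=\sigma^{-2}$, the first order terms on the right cancel
against the increment of $-b^2/2-\log\sigma$. Thus
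\[
\Psi_{t'}-\Psi_t\le-(t'-t)\int V\,d\nu_t+O((t'-t)^2).
\]
Exchanging $t$ and $t'$ gives the reverse inequality, so
$\frac d{dt}\Psi_t=-\int V\,d\nu_t$. By Example \ref{EX0},
$N^{-1}\log Z_{n,0}\to\Psi_0$. The right side of \eqref{DERIV}
converges uniformly in $t$ along the ultrafilter, so
$N^{-1}\log Z_{n,1}\to\Psi_1$ along it. Since the ultrafilter was
arbitrary, this holds along the whole subsequence.
\end{proof}

\subsection{Matrices close to both cones}

From here on, constants $C$ are absolute. A penalty only forces a
matrix to be close to each of the two cones. We do not try to deduce
that it is close to their intersection. Symmetry and log-concavity let
us compare the measures directly.

\begin{lemma}\label{NEAR}
{\rm(a)} $\gamma_n(\DD_n)\ge e^{-Cn^2}$.

{\rm(b)} Let $0<\delta<1/2$ and $n\ge2$. Let $\mathcal A_\delta$ be the
set of matrices within distance $\delta^2n$ of each of $\PP_n$ and
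$\NN_n$. Then
\[
\gamma_n(\mathcal A_\delta)\le
e^{C\delta n^2}\gamma_n(\DD_n)^{1-\delta}.
\]
\end{lemma}

\begin{proof}
(a) Condition the off-diagonal entries to lie in $[0,1]$. They are then
independent and bounded, and the mean of the off-diagonal part has
smallest eigenvalue at least $-1$. By Hoeffding's inequality and a net
argument, the off-diagonal part is at least $-C\sqrt n\,I$ with
conditional probability at least $1/2$. It remains to require that all
diagonal entries exceed $C\sqrt n$. The two requirements have
probability $e^{-O(n^2)}$.

(b) Let $X\in\mathcal A_\delta$, and write $x_-=\max(-x,0)$. The
integer matrix $k$ with $k_{ij}=\lfloor(X_{ij})_-/\delta\rfloor$
satisfies
\[
X+\delta(J+k)\in\NN_n,\qquad
\sum_{i,j}k_{ij}\le\sum_{i,j}k_{ij}^2\le2\delta^2n^2.
\]
There are at most $e^{C\delta n^2}$ such matrices $k$.

The dual Sudakov inequality \cite{PT} says that a Euclidean ball of
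radius $R$ has a $t$-net, in any norm $\|\cdot\|_*$, of size at most
$\exp(C(R\,\E\|g\|_*/t)^2)$, where $g$ is standard Gaussian. For the
operator norm we have $\E\|g\|_\op\le C\sqrt n$. So the ball of radius
$\delta^2n$ has a $\delta\sqrt n$-net in operator norm of size at most
$e^{C\delta^2n^2}$. For some point $E$ of this net,
$X-E+\delta\sqrt n\,I\in\PP_n$.

Thus $\mathcal A_\delta$ is covered by $e^{C\delta n^2}$ sets
\[
\mathcal B(E_1,E_2)=\{X:\ X+E_1\in\PP_n,\ X+E_2\in\NN_n\},\qquad
\|E_1\|,\|E_2\|\le C\delta n.
\]
By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions
are log-concave. So $\gamma_n(\mathcal B(E_1,E_2))$ is log-concave in
$(E_1,E_2)$. It is invariant under conjugating both matrices by the
same permutation matrix. Hence it does not decrease when we average
$(E_1,E_2)$ over all permutations.

Each averaged matrix has the form $pI+qJ$ with $|p|\le C\delta\sqrt n$
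and $|q|\le C\delta$. Since $I,J\in\DD_n$, the resulting set is
contained in $\DD_n-E_0$, where $E_0=C\delta(\sqrt n\,I+J)$. H\"older's
inequality, applied to the density of a shifted Gaussian, gives
\[
\gamma_n(\DD_n-E_0)\le
\gamma_n(\DD_n)^{1-\delta}\exp\bigl(\|E_0\|^2/(2\delta)\bigr).
\]
As $\|E_0\|\le C\delta n$, the lemma follows.
\end{proof}

\subsection{Solving the equations}\label{SOLVE}

We say that a pair of measures on $[0,\infty)$ is \emph{balanced on the
half-line} if it satisfies Definition \ref{BAL} with $u=V=0$, $a\ge0$
and $\beta\ge1$, where the density in (i) and the measures $\nu'$ in
(ii) are restricted to $[0,\infty)$. Its value is defined by the same
formula.

\begin{lemma}\label{EXPLICIT}
The system \eqref{SYS} has at most one solution. If some pair is
balanced on the half-line, then \eqref{SYS} has a solution, the pair is
$(\rho_*,\nu_*)$, and its value is $\log\kappa$.
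\end{lemma}

\begin{proof}
Let $(\rho,\nu)$ be such a pair, and note that $m,b>0$. Put
$s^2=1/(1+a)$ and $\tau=ams\ge0$. Then $\rho$ is the law $N(s\tau,s^2)$
conditioned to be nonnegative, so
\[
m=s(\tau+\lambda),\qquad
\sigma^2=s^2\bigl(1-\lambda(\tau+\lambda)\bigr).
\]
Hence $\tau=ams=(1-s^2)(\tau+\lambda)$, which gives
\begin{equation}\label{ENTRY}
s^2=\frac\lambda{\tau+\lambda},\qquad m^2=\lambda(\tau+\lambda),\qquad
\sigma^2=\frac\lambda{\tau+\lambda}-\lambda^2,\qquad
a\sigma^2=1-m^2-\sigma^2.
\end{equation}

The potential in (ii) has derivative $\beta x-c$, where
$c=(\beta-1)b\ge0$. If $c\ge2\sqrt\beta$, then $\nu$ would be the
semicircle law with mean $c/\beta<b$, which is impossible. So
$c<2\sqrt\beta$, and there are $\theta\in[\frac13,1)$ and $\ell>0$ with
\[
\beta=\theta/\ell^2,\qquad c=(3\theta-1)/\ell.
\]
With these parameters, \eqref{NUSTAR} is a mixture of the semicircle
law and the Marchenko--Pastur law on $[0,4\ell]$, with weights $\theta$
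and $1-\theta$. On this interval, the derivative of
$2\int\log|x-y|\,d\nu(y)$ is $(x-2\ell)/\ell^2$ for the first law and
$1/\ell$ for the second. For the mixture it is therefore $\beta x-c$.
So $\mathcal E$ is constant on $[0,4\ell]$, and it increases afterwards
by convexity. By the criterion in Section \ref{PAIRS}, this mixture is
$\nu$.

Its mean and variance are $b=\ell(1+\theta)$ and
$\sigma^2=\ell^2(1+\theta-\theta^2)$. The equation $c=(\beta-1)b$ now
gives
\begin{equation}\label{SPEC}
\ell^2=\frac{(1-\theta)^2}{1+\theta},\qquad
b^2=(1-\theta)^2(1+\theta),\qquad\beta\sigma^2=1-b^2.
\end{equation}
So $a+\beta=\sigma^{-2}$ becomes $m^2+\sigma^2+b^2=1$, and \eqref{SYS}
holds.

The two entropies are
\[
H(\rho)=\log\bigl(\sqrt{2\pi e}\,s\,\Phi(\tau)\bigr)-\frac{\tau\lambda}2,
\qquad
\Sigma(\nu)=\log\ell-\frac{(1-\theta)^2}2-\frac{\theta^2}4.
\]
For the second formula, substitute $x=2\ell(1+\cos t)$. The Fourier
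expansion of the logarithmic kernel gives
$\Sigma(\nu)=\log\ell-\sum_{k\ge1}\frac2k(\int\cos kt\,d\nu)^2$. These
integrals are $-(1-\theta)/2$ for $k=1$, $-\theta/2$ for $k=2$, and $0$
for $k>2$. Substituting into the definition of the value, we get
$\Psi=\log\kappa$.

It remains to prove uniqueness. The expressions for $\sigma^2$ and
$b^2$ in terms of $\theta$ are strictly decreasing on $(0,1)$. The
function $m^2=\lambda(\tau+\lambda)=-\lambda'$ of $\tau$ is decreasing,
since $\lambda$ is convex \cite{Sam}. Put $M=\tau+\lambda$, so that
$M'=1-m^2>0$. For the expression $\sigma^2=\lambda(1-m^2)/M$ we find
\[
\frac d{d\tau}\log\sigma^2=M\,\frac{2m^2-1}{1-m^2}-\frac1M.
\]
We have $\lambda(0.6)<0.46$. For $\tau\ge0.6$ this gives $m^2<1/2$, so
the derivative is negative. For $0\le\tau\le0.6$ we have $M<1.06$ and
$m^2\le2/\pi$, so $M^2(2m^2-1)/(1-m^2)<0.85$, and it is negative again.

Thus $\sigma^2$ determines $\tau$ and $\theta$, and both $m^2$ and
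$b^2$ increase with $\sigma^2$. The equation $m^2+\sigma^2+b^2=1$
therefore has at most one solution.
\end{proof}

\subsection{From penalties to constraints}

\begin{lemma}\label{WALL}
For every integer $K\ge4$ there is a $V_K\in\VV$ such that
$V_K\ge-1/K$ and $V_K''\ge-2/K$ on $\R$, $V_K\le1/K$ on $[0,\infty)$,
and $V_K\ge K-1$ on $[-K,-1/K]$.
\end{lemma}

\begin{proof}
Take a smooth convex function that vanishes on $[0,\infty)$, and is
affine and at least $K$ on $(-\infty,-1/K]$. Multiply it by
$\chi(x/R)$, where $\chi\ge0$ is smooth, compactly supported and equal
to $1$ on $[-1,1]$. For large $R\ge K$, the product $f$ satisfies
$f''\ge-1/K$. It suffices to approximate $f$ within $1/K$ by an element
of $\VV$ in the $C^2$ norm.

The Poisson kernel $P_\eta(x-t)$ is a constant multiple of
$\partial_\eta\log|x-t-i\eta|^2$. It is a $C^2$-limit of difference
quotients, and these belong to $\VV$. By Riemann sums, $f*P_\eta$ lies
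in the closure of $\VV$. Finally, $f*P_\eta\to f$ in $C^2$ as
$\eta\to0$.
\end{proof}

These lemmas combine to give the two main results.

\begin{proof}[Proof of Theorem \ref{MAIN}]
The sequence $N^{-1}\log\gamma_n(\DD_n)$ is bounded by Lemma
\ref{NEAR}(a). Take any subsequence along which it has a limit $p$. We
must show that $p=\log\kappa$.

Let $u_K(x)=Kx_-^2/2$. The pair $(u_K,V_K)$ is admissible, and we add
$K$ to the notation of \eqref{GIBBS}. By a diagonal argument we may
assume that $(\rho_{n,K},\nu_{n,K})\to(\rho_K,\nu_K)$ for every $K$. By
Theorem \ref{SOFT} this pair is balanced, and $N^{-1}\log Z_{n,K}$
tends to its value $\Psi_K$. Restricting the integral $Z_{n,K}$ to
$\DD_n$, we get
\begin{equation}\label{LOWER}
\Psi_K\ge p-1/K.
\end{equation}

Among laws of variance $\sigma^2$, the Gaussian maximizes $H$ and the
semicircle law maximizes $\Sigma$. Hence
\[
\Psi_K\le\frac12+\log\sigma_K-\frac{\sigma_K^2+m_K^2+b_K^2}2
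-\int u_K\,d\rho_K-\int V_K\,d\nu_K.
\]
Together with \eqref{LOWER}, this shows that $\sigma_K$,
$\sigma_K^{-1}$, $m_K$, $b_K$ and the last two integrals are bounded.
The numbers $a_K\ge-2/K$ and $\beta_K\ge1$ have sum $\sigma_K^{-2}$, so
they are bounded as well. The measures $\nu_K$ are supported in a fixed
compact interval.

Pass to a subsequence of the $K$'s along which $m_K$, $b_K$,
$\sigma_K$, $a_K$, $\beta_K$ and $\nu_K$ converge, and denote the
limits by the same letters without subscripts. Then $a\ge0$ and
$\beta\ge1$. Since $\nu_K([-K,-1/K])=O(1/K)$, the measure $\nu$ lives
on $[0,\infty)$. By dominated convergence, $\rho_K$ tends, with its
moments, to the law $\rho$ on $[0,\infty)$ with density proportional to
$\exp(-\frac12x^2-\frac a2(x-m)^2)$. For the same reason,
\[
H(\rho_K)-\int U_K\,d\rho_K\to H(\rho)-\frac12\int x^2\,d\rho.
\]

Put $W(x)=bx+\frac\beta2(x-b)^2$ and
$\Sigma_K=\Sigma(\nu_K)-\int V_K\,d\nu_K$. Let $\nu'$ be a compactly
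supported probability measure on $[0,\infty)$. Condition (ii) for
$\nu_K$ gives
\[
\Sigma(\nu')-\int W\,d\nu'\le\liminf_K\Sigma_K-\int W\,d\nu.
\]
On the other hand, $\limsup_K\Sigma_K\le\Sigma(\nu)$, because $\Sigma$
is upper semicontinuous and $V_K\ge-1/K$. So $\nu$ is a maximizer on
the half-line, and the choice $\nu'=\nu$ shows that
$\Sigma_K\to\Sigma(\nu)$.

Thus $(\rho,\nu)$ is balanced on the half-line, and $\Psi_K$ tends to
its value. By Lemma \ref{EXPLICIT}, the system \eqref{SYS} has a unique
solution, and
\begin{equation}\label{KLIMIT}
\rho_K\to\rho_*,\qquad\nu_K\to\nu_*,\qquad\Psi_K\to\log\kappa.
\end{equation}
By \eqref{LOWER}, $p\le\log\kappa$.

For the reverse inequality, let $K$ be so large that $m_K,b_K>0$. We
estimate the distances of $X$ from the two cones under $\mu_{n,K}$. For
large $n$ the diagonal entries have positive mean and bounded variance.
Hence
\[
\E\operatorname{dist}(X,\NN_n)^2\le N\int x_-^2\,d\rho_K+o(n^2).
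\]
In \eqref{DECOMP} the multiple of $J$ is positive semidefinite, so
Lemma \ref{APRIORI} gives
\[
\E\operatorname{dist}(X,\PP_n)^2\le N\int x_-^2\,d\nu_K+o(n^2).
\]
Both integrals tend to $0$ as $K\to\infty$. Fix $0<\delta<1/2$. By
Markov's inequality, $\mu_{n,K}(\mathcal A_\delta)\ge1/2$ if $K$ is
large and $n$ is large in terms of $K$. Then
$Z_{n,K}\le2e^{N/K}\gamma_n(\mathcal A_\delta)$, and Lemma
\ref{NEAR}(b) yields
\[
\Psi_K\le\frac1K+(1-\delta)p+C\delta.
\]
Letting $K\to\infty$ and then $\delta\to0$, we get $\log\kappa\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TYPICAL}]
Every sequence of values of $n$ has a subsequence as in the previous
proof, so it suffices to work along that one. The conditioned Gaussian
measure has density at most
\[
\frac{Z_{n,K}\,e^{N/K}}{\gamma_n(\DD_n)}
=\exp\Bigl(N\bigl(\Psi_K-\log\kappa+\tfrac1K+o(1)\bigr)\Bigr)
\]
with respect to $\mu_{n,K}$.

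Let $f$ be bounded and $1$-Lipschitz, and let $\eps>0$. The average of
$f(X_{ij})$ over $i<j$ and the function $\frac1n\tr f(Y)$ are
$O(1/n)$-Lipschitz in $X$. By \eqref{GC}, each deviates from its
$\mu_{n,K}$-mean by more than $\eps$ with $\mu_{n,K}$-probability at
most $2e^{-c\eps^2N}$, where $c>0$ is absolute.

By \eqref{KLIMIT}, we can choose $K$ so that
$\Psi_K-\log\kappa+1/K<c\eps^2$, and so that for large $n$ the two
means are within $\eps$ of $\int f\,d\rho_*$ and $\int f\,d\nu_*$. Then
under the conditioned measure, the two averages are within $2\eps$ of
these integrals with probability tending to $1$.
\end{proof}

\end{document}
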